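# Pareto Robust Allocation with Costly Verification under Arbitrary Feasibility Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal selects a feasible set of agents without using money. Each agent wants to be selected and privately knows his value to the principal. She can inspect reports at a cost, and she knows only an ambiguity set containing the distribution of the values. For a single good and perfect inspection, Bayrak, Koçyiğit, Kuhn and Pınar found a Pareto robustly optimal mechanism for each of three ambiguity sets. They left open the cases of several goods, limited penalties and inaccurate inspection. We give explicit Pareto robustly optimal mechanisms for these cases and their combinations. For support-only and Markov ambiguity sets, both the feasibility constraint and the inspection technology are arbitrary. For Markov ambiguity sets with independent types, we cover matroids with arbitrary technologies, and arbitrary constraints with linear or limited-penalty technologies. An example shows that our class of mechanisms can fail otherwise. Finally, for a single good and a unique best agent, we determine up to null sets *all* Pareto robustly optimal mechanisms for support-only and Markov ambiguity sets.

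## 1. Introduction

A principal ("she") must decide which of several agents receive a good, and she cannot use payments. Every agent ("he") wants a good, and only he knows his type, the value that he would create for her. She may audit the claims of those she selects, but audits are expensive and may be inconclusive.

Such decisions rarely concern a single good. A university fills several positions subject to quotas for its faculties. A research council funds projects of different sizes from one budget. A ministry chooses sites for clinics, no two of which may be too close together. In each case the decision is made too seldom for the distribution of the types to be known.

Bayrak et al. [2] model this ignorance by an ambiguity set and maximize the worst-case expected payoff. Many mechanisms do so, including some that ignore all reports. They therefore look for a *Pareto robustly optimal* mechanism, that is, a worst-case optimal mechanism that no other mechanism dominates across the ambiguity set. Their main results [2, Theorems 2, 4 and 6] exhibit one for support-only ambiguity sets, Markov ambiguity sets, and Markov ambiguity sets with independent types. These results assume one good and perfect inspection with full repossession. They also leave open which other mechanisms are Pareto robustly optimal.

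We remove these assumptions by using *score mechanisms*. An agent's score is the larger of his type net of inspection cost and a fixed floor, and the feasible set with the highest total score is selected. To show that such a mechanism is undominated, we start from a product distribution for which it is optimal and replace the marginals one at a time. The incentive constraints carry what is known at one hybrid distribution over to the next. No partition of the type space is needed, which is why the feasibility constraint plays no role.

Our contributions are as follows.

- (i) For support-only and Markov ambiguity sets, we construct Pareto robustly optimal mechanisms for every feasibility constraint and every inspection technology (Theorems 1 and 2).
- (ii) For Markov ambiguity sets with independent types, we do so for matroids with arbitrary technologies, and for arbitrary constraints with linear or limited-penalty technologies (Theorem 3). Without these conditions there may be no Pareto robustly optimal score mechanism.
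- (iii) For linear technologies, we solve the problem for independent types whose marginal ambiguity sets have stochastically least elements (Theorem 4).
- (iv) In the single-good model of [2] with a unique best agent, we characterize the Pareto robustly optimal mechanisms for support-only and Markov ambiguity sets up to null sets (Theorem 5).

The three main theorems of [2] are special cases of Theorems 1–3.

*Literature Review.* Ben-Porath et al. [3] introduced allocation with costly verification and proved that favored-agent mechanisms are optimal for known independent distributions. Chua et al. [7] treat identical goods. Mylovanov and Zapechelnyuk [13] and Li [12] treat limited penalties, and Hu [8] treats inspections of variable accuracy. All of these papers assume a known distribution. The scores that we use, and the bound showing that they are optimal for a suitable product distribution, come from this Bayesian literature [3, 4, 7]. Hu and Li [9] recently extended such scores to goods of different qualities.

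Under ambiguity, Bayrak et al. [1] study discrete types with stochastically ordered or two-element ambiguity sets. Chen et al. [6] observe that, when the means are known, ignoring the reports is worst-case optimal also with several goods or limited penalties. The optimal values in Theorems 1–3 are thus to be expected, and the new content is the absence of domination. Pareto robust optimality is due to Iancu and Trichakis [10]. Related refinements in mechanism design are studied by Börgers et al. [5] and Kambhampati [11]. Our inductions build on the idea behind the spatial induction of [2], namely that incentive constraints link different type profiles.

Section 2 presents the model and the main tool. Sections 3–5 treat the three ambiguity sets of [2], and Section 6 treats sets with least marginals. Section 7 contains the characterization, and Section 8 concludes. The proofs are in the appendix.

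*Notation.* For a vector $v$ and a set $A$ of agents, $v(A)=\sum_{i\in A}v_i$, and $v_{-i}$ is $v$ without its $i$th entry. We write $\mathcal P_0(\mathcal S)$ for the distributions on $\mathcal S$ and $\delta_t$ for the point mass at $t$.

## 2. Problem Statement and Preliminaries

Agent $i\in\mathcal I=\{1,\dots,I\}$ has a type $t_i\in\mathcal T_i=[\underline t_i,\overline t_i]$, where $0\le\underline t_i<\overline t_i<\infty$. Let $\mathcal T=\prod_i\mathcal T_i$. The sets of agents that can be selected together form a nonempty family $\mathcal A$, which is closed under taking subsets and is otherwise arbitrary. Let $\mathcal K$ be the convex hull of their indicator vectors. There is a *single good* if $\mathcal A$ consists of the sets with at most one element.

A selected agent can be inspected with any accuracy $d\in[0,1]$. A true report always passes. A false report is exposed with probability $d$, and the agent then forfeits his good. The cost is $\gamma_i(d)$, where the *technology* $\gamma_i:[0,1]\to[0,\infty]$ is convex, $\gamma_i(0)=0$, and $\gamma_i(d)>0$ for $d>0$. We put
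$$c_i=\gamma_i(1)\in(0,\infty],\qquad y_i=t_i-c_i,$$
and call $y_i$ the *net type*. Two special cases are important.

- A *linear* technology, $\gamma_i(d)=c_id$ with $c_i<\infty$, describes a perfect inspection performed with probability $d$. This is the model of [2, 3].
- A *limited penalty* arises if a perfect inspection costs $k_i>0$ but recovers only a fraction $b_i<1$ of the agent's benefit, as in [12]. Then $\gamma_i(d)=k_id/b_i$ for $d\le b_i$ and $\gamma_i(d)=\infty$ otherwise, so $c_i=\infty$.

As in [2], we work with direct mechanisms that are ex-post incentive compatible. A *mechanism* is a pair of Borel maps $p,q:\mathcal T\to[0,1]^I$. Here $p_i$ is the probability that agent $i$ is selected, and $q_i/p_i$ is the accuracy of his inspection. We require
$$p(t)\in\mathcal K,\qquad q(t)\le p(t)\qquad\forall t,\tag{FC}$$
$$p_i(t)\ge p_i(t_i',t_{-i})-q_i(t_i',t_{-i})\qquad\forall i,\,t,\,t_i'.\tag{IC}$$
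The principal's payoff is $u=\sum_iu_i$, where $u_i=p_it_i-p_i\gamma_i(q_i/p_i)$, and $u_i=0$ if $p_i=0$. Given an ambiguity set $\mathcal P\subseteq\mathcal P_0(\mathcal T)$, she solves
$$z^\star=\sup_{(p,q)}\ \inf_{P\in\mathcal P}\ \mathbb E_P[u].\tag{MDP}$$
For a single good and linear technologies this is exactly the problem of [2].

**Definition 1.** A mechanism with payoff $u'$ *weakly dominates* one with payoff $u$ if $\mathbb E_P[u']\ge\mathbb E_P[u]$ for all $P\in\mathcal P$. It *dominates* it if, in addition, one of these inequalities is strict. A mechanism is *Pareto robustly optimal* if it is optimal in (MDP) and no mechanism dominates it.

An *$i$-line* is a set $\mathcal T_i\times\{t_{-i}\}$. The *guarantee* of agent $i$ on this line is $x_i(t_{-i})=\inf_{t_i}p_i(t_i,t_{-i})$. Constraint (IC) says precisely that $q_i\ge p_i-x_i$.

**Definition 2 (Score Mechanism).** Fix *floors* $\nu_i\in\mathcal T_i$ and *signs* $\sigma_i\in\{-1,0,1\}$, with $\sigma_i\ge0$ if $\nu_i=\underline t_i$. The *score* and the *perturbed score* of agent $i$ are
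$$w_i=\max\{\nu_i,y_i\},\qquad w_i^\varepsilon=\max\{\nu_i+\sigma_i\varepsilon^i,\,y_i\}+\varepsilon^{I+i}.$$
The score mechanism selects the set $A\in\mathcal A$ that maximizes $w^\varepsilon(A)$ for all sufficiently small $\varepsilon>0$. A selected agent is not inspected if he would also have been selected on reporting $\nu_i$. Otherwise he is inspected with accuracy $1$.

The perturbation only breaks ties, but ties matter because ambiguity sets contain discrete distributions. For a single good, a score mechanism is a favored-agent mechanism in the sense of [3]. The agent with the highest floor is favored, and his floor is the threshold.

Write $W(t)=\max_{A\in\mathcal A}w(A)$ and
$$g_i(t_i)=t_i-w_i=\min\{c_i,\,t_i-\nu_i\}.$$

**Lemma 1.** *Every score mechanism is well defined and satisfies (FC) and (IC). Its guarantees are $x_i(t_{-i})=p_i(\nu_i,t_{-i})\in\{0,1\}$, and $u_i=p_iw_i+x_ig_i$. Consequently,*
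$$u(t)=W(t)+\sum_{i}x_i(t_{-i})\,g_i(t_i).\tag{1}$$

**Definition 3 (Calibration).** Agent $i$ is *calibrated* in a family $\mathcal Q_i\subseteq\mathcal P_0(\mathcal T_i)$ if one of the following holds.

- **(D)** We have $\sigma_i\ne0$, and $\mathcal Q_i$ contains $R_i=\delta_{\nu_i}$ and some $R_i'=\delta_{\nu_i'}$ with $\operatorname{sign}(\nu_i'-\nu_i)=\sigma_i$.
- **(L)** The technology $\gamma_i$ is linear, and $\mathcal Q_i$ contains some $R_i$ with $\int g_i\,dR_i=0$. If $\sigma_i\neq0$, then $\mathcal Q_i$ also contains some $R_i'$ with $\operatorname{sign}\int g_i\,dR'_i=\sigma_i$. If $\sigma_i=0$, then $\int g_i\,dQ=0$ for all $Q\in\mathcal Q_i$.

The next proposition is our main tool. It assumes nothing about $\mathcal A$, and nothing about the families $\mathcal Q_i$ beyond calibration.

**Proposition 1.** *Consider a score mechanism with payoff $u$ and guarantees $x$, and suppose that each agent $i$ is calibrated in $\mathcal Q_i$. Let another mechanism, with payoff $u'$ and guarantees $x'$, satisfy $\mathbb E_P[u']\ge\mathbb E_P[u]$ for all $P=\bigotimes_iP_i$ with $P_i\in\mathcal Q_i$. Then equality holds for all such $P$. Moreover, $x_i'=x_i$ holds $P$-almost surely for every $i$ with $\sigma_i\neq0$.*

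The idea is as follows. The score mechanism is optimal under $\bigotimes_iR_i$, so the competitor must also maximize the total score there. The tie-breaking rule then allows $x_1'$ to differ from $x_1$ in only one direction, and a deviation in that direction loses money under $R_1'$. This fixes agent 1's guarantee. Since a guarantee does not depend on the agent's own type, we may now give agent 1 any marginal and turn to agent 2.

Taking for $\mathcal Q_i$ the family of all point masses gives a pointwise version.

**Corollary 1.** *Suppose that, for all $i$, $\sigma_i\ne0$ and $\nu_i+\sigma_i\varepsilon\in\mathcal T_i$ for small $\varepsilon>0$. If $u'\ge u$ on $\mathcal T$, then $u'=u$ and $x'=x$ everywhere.*

## 3. Support-Only Ambiguity Sets

Let $\mathcal P=\mathcal P_0(\mathcal T)$.

**Theorem 1.** *Let the constraint and the technologies be arbitrary, and let $B\in\arg\max_{A\in\mathcal A}\underline t(A)$. Choose any $\nu_i\in\mathcal T_i$ for $i\in B$, and put $\nu_j=\underline t_j$ for $j\notin B$. Put $\sigma_i=-1$ if $\nu_i=\overline t_i$ and $\sigma_i=1$ otherwise. Then $z^\star=\underline t(B)$, and the score mechanism is Pareto robustly optimal.*

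For a single good, number the agents so that $B=\{1\}$ and take $\nu_1=\underline t_1$. This gives the mechanism of [2, Theorem 2], up to a payoff-irrelevant choice among inspected agents with equal net types. Theorem 1 shows that every threshold in $\mathcal T_1$ works as well.

The technologies enter the mechanism only through the costs $c_i$ of perfect inspection. An agent with a limited penalty has $c_i=\infty$, so he is never inspected and his report is ignored. No use of partial inspections or penalties can dominate this policy.

## 4. Markov Ambiguity Sets

Now let
$$\mathcal P=\{P\in\mathcal P_0(\mathcal T):\ \mathbb E_P[t_i]\in[\underline\mu_i,\overline\mu_i]\ \ \forall i\},\tag{2}$$
where $\underline t_i<\underline\mu_i<\overline\mu_i<\overline t_i$ as in [2]. Fix any $B\in\arg\max_{A\in\mathcal A}\underline\mu(A)$. The maximizer need not be unique. We first reduce weak domination to a pointwise comparison.

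**Lemma 2.** *Suppose that $u(t)\ge t(B)$ for all $t$ and that $u'$ weakly dominates $u$ on the set (2). Then $u'\ge u$ on $\mathcal T$.*

**Theorem 2.** *Let $\mathcal P$ be the set (2), and let the constraint and the technologies be arbitrary. Put $(\nu_i,\sigma_i)=(\overline t_i,-1)$ for $i\in B$ and $(\nu_j,\sigma_j)=(\underline t_j,1)$ for $j\notin B$. Then $z^\star=\underline\mu(B)$, and the score mechanism is Pareto robustly optimal.*

For a single good this is [2, Theorem 4]. With $k<I$ identical goods, $B$ consists of $k$ agents with the highest lower bounds on their means. Outsiders displace them in increasing order of $\overline t_i$, regardless of their means.

**Remark 1.** The only members of $\mathcal P$ that the proof needs are point masses and arbitrarily small contaminations of point masses. Theorem 2 therefore remains true if positive upper bounds on the variances are added to (2). ∎

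## 5. Markov Ambiguity Sets with Independent Types

Let $\mathcal P$ consist of the product distributions in (2), and let $B$ be as in Section 4. The right floors for the agents outside $B$ now depend on the constraint.

**Theorem 3.** *Choose any $\nu_i\in[\underline\mu_i,\overline\mu_i]$ for $i\in B$, and assume one of the following.*

- *(i) The family $\mathcal A$ is a matroid, and the technologies are arbitrary. The agents in $B$ are numbered first, and $\nu_j=\underline\mu_j$ for $j\notin B$.*
- *(ii) The family $\mathcal A$ is arbitrary. Every $j\notin B$ has a linear technology or satisfies $c_j\ge\overline t_j-\underline\mu_j$, and*
$$\nu_j=\min\Big\{\underline\mu_j,\ \ \underline t_j+c_j\,\frac{\underline\mu_j-\underline t_j}{\overline t_j-\underline\mu_j}\Big\}.\tag{3}$$

*Put $\sigma_i=-1$ if $\nu_i=\overline\mu_i$ and $\sigma_i=1$ otherwise. Then $z^\star=\underline\mu(B)$, and the score mechanism is Pareto robustly optimal.*

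Case (i) covers any number of identical goods with any technologies, and it contains [2, Theorem 6]. Case (ii) allows limited penalties because they have $c_j=\infty$.

**Remark 2.** Outside matroids, the floors $\underline\mu$ need not be optimal. If the technologies are also nonlinear, there may be no Pareto robustly optimal score mechanism at all.

Let $I=3$, and let the maximal feasible sets be $\{1,2\}$ and $\{3\}$. Let $\mathcal T_i=[0,10]$, $\underline\mu=(2,2,6)$, $\overline\mu=(3,3,6.25)$ and $c=(1,1,11)$. Then $z^\star=6$, and agent 3 always has score $\nu_3$. Consider an optimal score mechanism. The pair $\{1,2\}$ must lose when both agents report their floors, since otherwise it always wins and earns only $4$ at $\underline\mu$.

Suppose that $\nu_3-\nu_1\le4.25$ and $\nu_3-\nu_2\le4.25$. Let $t_3=6$, and let $t_1$ and $t_2$ independently equal $5.5$ with probability $4/11$ and $0$ otherwise. If both are low, the payoff is $6$. If exactly one is high, the pair wins, the high agent is inspected, and the payoff is at most $4.5$. The expected payoff is thus at most
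$$(49\cdot6+56\cdot4.5+16\cdot11)/121=722/121<6,$$
a contradiction. In particular, the floors $\underline\mu$ are not optimal, even for linear technologies.

By symmetry we may therefore assume that $\nu_3-\nu_1>4.25$. Now let $\gamma_1(d)=\gamma_2(d)=d^{20}$, and fix $t_2$ with $4.25<y_2<\nu_3-\nu_1$. On the plane with this value of $t_2$ we have $x_1=0$. Modify the mechanism on this plane as follows.

- Where the pair loses, use $p=(\eta,\eta,1-\eta)$ and $q=(0,\eta,0)$.
- Where the pair wins, lower $q_1$ from $1$ to $1-\eta$.

Both (FC) and (IC) continue to hold. The gain is $\eta(t_1+y_2-t_3)$ in the first case. In the second it is $1-(1-\eta)^{20}\ge19\eta\ge\eta(t_1+y_2-t_3)$ for small $\eta>0$. By independence, the expected gain conditional on $t_2$ is at least $\eta(2+y_2-6.25)>0$. Some $P\in\mathcal P$ gives this plane positive probability, so the score mechanism is dominated. ∎

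## 6. Ambiguity Sets with Least Marginals

So far, one worst-case distribution has always been a point mass. Proposition 1 does not require this. Let $\mathcal P=\{\bigotimes_iP_i: P_i\in\mathcal Q_i\}$ for arbitrary families $\mathcal Q_i\subseteq\mathcal P_0(\mathcal T_i)$.

**Theorem 4.** *Let the technologies be linear and $\mathcal A$ arbitrary. Suppose that each $\mathcal Q_i$ contains a distribution $R_i$ such that $\int f\,dR_i\le\int f\,dQ$ for all $Q\in\mathcal Q_i$ and all nondecreasing $f$. For a single good, it suffices to require this for continuous nondecreasing convex $f$. Let $\nu_i\in\mathcal T_i$ solve*
$$\mathbb E_{R_i}[\max\{\nu_i,t_i-c_i\}]=\mathbb E_{R_i}[t_i].\tag{4}$$
*Let $\sigma_i$ be the sign of any nonzero integral $\int g_i\,dQ$ with $Q\in\mathcal Q_i$, and let $\sigma_i=0$ if there is none. Then $z^\star=\mathbb E_R[W]$ for $R=\bigotimes_iR_i$, and the score mechanism is Pareto robustly optimal.*

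Equation (4) is the threshold equation of [3]. The theorem covers contamination neighborhoods and Kolmogorov balls around the marginals. For a single good, it covers both the known distributions of [3] and the ambiguity set of Section 5.

## 7. All Pareto Robustly Optimal Mechanisms for a Single Good

We return to the model of [2], with a single good and linear technologies. We consider two settings.

- $\mathcal P$ is the support-only set, and $\underline t_1>\underline t_j$ for all $j\ne1$. We put $\zeta(t)=\underline t_1$ and $\tau=\underline t_1$.
- $\mathcal P$ is the Markov set (2), and $\underline\mu_1>\underline\mu_j$ for all $j\ne1$. We put $\zeta(t)=t_1$ and $\tau=\overline t_1$.

In both settings $\zeta\le\tau$, and $\tau>\underline t_j\ge0$ for $j\neq1$. Define
$$m(t)=\max\{0,\max_iy_i\},\qquad \ell_i(t_{-i})=\max\{0,\max_{j\ne i}y_j\}.$$

A *profile* is a tuple of nonnegative Borel functions $x_i(t_{-i})$ with $\sum_ix_i(t_{-i})\le1$ for all $t$. A mechanism *implements* $x$ if $p_i-q_i=x_i$ for all $i$ and its payoff is
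$$u_x(t)=m(t)+\sum_ix_i(t_{-i})\,(t_i-m(t)).\tag{5}$$
Every profile can be implemented. Give the good to agent $i$ without inspection with probability $x_i$. With the remaining probability, give it after inspection to an agent with the highest net type, provided that this is positive.

**Theorem 5.** *Consider the following conditions on a profile $x$.*

- *(C1) $u_x(t)\ge\zeta(t)$ for all $t\in\mathcal T$.*
- *(C2) $x_i(t_{-i})=0$ whenever $\ell_i(t_{-i})\ge\overline t_i$.*

*(a) Every Pareto robustly optimal mechanism implements a profile satisfying (C1) and (C2).*

*(b) Conversely, let $x$ satisfy (C1) and (C2). Then there is a profile $\hat x$ that agrees with $x$ at every point outside the hyperplanes $t_k\in\{\tau,\tau+c_k,\overline t_k\}$, $k\in\mathcal I$, and whose implementations are all Pareto robustly optimal.*

Condition (C1) expresses worst-case optimality. Condition (C2) forbids guaranteeing the good to an agent whom a rival surely beats even after paying for an inspection. Up to null sets, the Pareto robustly optimal mechanisms thus correspond to a convex set with explicit linear constraints. The Bayesian characterization in [3] also holds only up to null sets, but its conclusion is very different.

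For example, take the support-only set and $x_j=0$ for $j\ne1$. Then $x_1$ may be *any* Borel function with values in $[0,1]$ that equals $1$ where $\ell_1\le\underline t_1$ and $0$ where $\ell_1\ge\overline t_1$. Under a randomization over favored-agent mechanisms, $x_1$ is nonincreasing. Hence Pareto robustly optimal mechanisms need not be such randomizations, even almost everywhere. At the other extreme, take the Markov set with $I=2$. Then (C1), (C2) and Lemma 4 in the appendix leave only the mechanism of [2, Theorem 4].

**Remark 3.** The exceptional set in part (b) cannot be dropped. Take the support-only set with $\mathcal T=[1,6]\times[0,4]\times[0,3]$ and $c=(6,1,1)$. Let $x$ be the profile of the mechanism in Theorem 1 with $\nu=\underline t$, except that $x_1=x_2=1/4$ on the plane $t_3=3$. Conditions (C1) and (C2) hold.

On this plane, $m=\max\{2,t_2-1\}$. Subtract $\min\{1,t_2-2\}/20$ from $x_1$ and add $(t_1-2)/20$ to $x_2$. The result is again a profile, and by (5) the payoff rises by $\max\{0,t_2-3\}/20$. So the implementations of $x$ itself are dominated. ∎

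## 8. Conclusions

The Pareto robustly optimal mechanisms of [2] are instances of a rule that needs neither a single good nor perfect inspection: maximize the total score, with floors read off the ambiguity set. This settles the extensions proposed in [2] for several goods, for limited penalties, and for inaccurate inspections that never reject a true report. For a single good and possibly correlated types, Theorem 5 shows how little Pareto robust optimality excludes beyond avoidable waste.

Some questions remain open. We have no explicit solution when independent types, a non-matroid constraint and general technologies occur together, and Remark 2 shows that score mechanisms do not suffice there. Theorem 5 does not cover independent types, ties for the best agent, or several goods. Goods of different qualities [9] are outside our model.

## References

[1] Bayrak HI, Güler K, Pınar MÇ (2017) Optimal allocation with costly inspection and discrete types under ambiguity. *Optimization Methods and Software* 32(4):699–718.

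[2] Bayrak HI, Koçyiğit Ç, Kuhn D, Pınar MÇ (2025) Distributionally robust optimal allocation with costly verification. *Operations Research*. arXiv:2211.15122.

[3] Ben-Porath E, Dekel E, Lipman BL (2014) Optimal allocation with costly verification. *American Economic Review* 104(12):3779–3813.

[4] Ben-Porath E, Dekel E, Lipman BL (2019) Mechanisms with evidence: Commitment and robustness. *Econometrica* 87(2):529–566.

[5] Börgers T, Li J, Wang K (2024) Undominated mechanisms. Working paper.

[6] Chen Y-C, Hu G, Yang X (2022) Information design in allocation with costly verification. arXiv:2210.16001.

[7] Chua GA, Hu G, Liu F (2023) Optimal multi-unit allocation with costly verification. *Social Choice and Welfare*.

[8] Hu G (2024) Screening by (in)accurate inspection. Working paper, as described in [2].

[9] Hu G, Li Y (2026) Vertical assignment with costly verification. arXiv:2612.01204.

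[10] Iancu DA, Trichakis N (2014) Pareto efficiency in robust optimization. *Management Science* 60(1):130–147.

[11] Kambhampati A (2026) Lexicographic robustness and the efficiency of optimal mechanisms. arXiv:2604.06105.

[12] Li Y (2020) Mechanism design with costly verification and limited punishments. *Journal of Economic Theory* 186:105000.

[13] Mylovanov T, Zapechelnyuk A (2017) Optimal allocation with ex post verification and limited penalties. *American Economic Review* 107(9):2666–2694.

## Appendix: Proofs

Guarantees are universally measurable, because $\{x_i<r\}$ is the projection of a Borel set. Almost-sure statements refer to completed measures. We use the convention $0\cdot\infty=0$. Every mechanism satisfies $u(t)\le\max_{A\in\mathcal A}t(A)$.

**Proof of Lemma 1.** Fix $t$, and let $J(t)$ be the set of agents $i$ with $y_i<\nu_i$, or with $y_i=\nu_i$ and $\sigma_i=1$. For small $\varepsilon$,
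$$w_i^\varepsilon=w_i+\sigma_i\varepsilon^i\,\mathbf 1_{i\in J(t)}+\varepsilon^{I+i}.\tag{6}$$
Distinct sets $A$ give distinct polynomials $w^\varepsilon(A)$. Hence a single set is the unique maximizer for all small $\varepsilon$, and it also maximizes $w(A)$. It is determined by finitely many comparisons of Borel functions of $t$.

Changing $t_i$ to $\nu_i$ weakly lowers $w_i^\varepsilon$, and leaves it unchanged if $i\in J(t)$. An agent who is not selected remains unselected when his score falls. Therefore $x_i=p_i(\nu_i,t_{-i})$, and
$$p_i(t)=x_i(t_{-i})\qquad\text{for all } i\in J(t).\tag{7}$$
By definition $q_i=p_i-x_i$, so (FC) and (IC) hold.

If $x_i=1$, then $u_i=t_i=w_i+g_i$. If $x_i=0$ and $p_i=1$, then (7) gives $y_i\ge\nu_i$, so $u_i=y_i=w_i$. If $p_i=0$, then $u_i=0$. In each case $u_i=p_iw_i+x_ig_i$. ∎

To compare a score mechanism $(p,q)$ with an arbitrary mechanism $(p',q')$, put
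$$D_i=x_i'-x_i,\qquad \Delta_i=u_i'-u_i-(p_i'-p_i)w_i.$$
Then
$$u'-u=(p'-p)\cdot w+\sum_i\Delta_i,\qquad (p'-p)\cdot w\le0.\tag{8}$$
Call agent $i$ *settled* at $t$ if $y_i\ge\nu_i$ or $p_i'(t)=x_i'(t_{-i})$.

**Lemma 3.** *Let agent $i$ be calibrated in $\mathcal Q_i$, and fix an $i$-line. Along this line, $\int\Delta_i\,dQ\le0$ in each of the following cases:*

- *(a) $Q=R_i$, or $\sigma_i=0$ and $Q\in\mathcal Q_i$;*
- *(b) $\sigma_i\ne0$, $Q=R_i'$ and $\sigma_iD_i\le0$;*
- *(c) $D_i=0$ and $Q$ is arbitrary.*

*If the integral is zero, then agent $i$ is settled $Q$-almost surely, and in case (b) we also have $D_i=0$.*

**Proof.** Assume (L). Since $q_i'\ge p_i'-x_i'$,
$$u_i'\le p_i'y_i+c_ix_i'=p_i'w_i+x_i'g_i-(p_i'-x_i')(w_i-y_i).$$
Lemma 1 then gives
$$\Delta_i\le D_ig_i-(p_i'-x_i')(w_i-y_i).$$
The subtracted term is nonnegative and vanishes exactly where $i$ is settled. The number $D_i$ is constant on the line. Moreover, $D_i\int g_i\,dQ$ is zero in cases (a) and (c), and in case (b) it is negative unless $D_i=0$. All claims follow.

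Now assume (D). Write $C'=p_i'\gamma_i(q_i'/p_i')\ge0$, with $C'=0$ if $p_i'=0$. If $C'=0$, then $q_i'=0$, and (IC) gives $p_i'=x_i'$.

(a) At $t_i=\nu_i$ we have $w_i=t_i$ and $u_i=p_it_i$. Hence $\Delta_i=-C'$, which proves the claim.

(c) If $x_i'=x_i=1$, then $p_i'=p_i=1$, so $\Delta_i=-C'$ and $i$ is settled. If $x_i'=x_i=0$, then $q_i'=p_i'$ and $u_i'=p_i'y_i$. Hence $\Delta_i=-p_i'(w_i-y_i)\le0$, with equality only where $i$ is settled.

(b) By (c) we may assume that $\sigma_iD_i<0$, and we must show that $\Delta_i<0$ at $t_i=\nu_i'$. Either $\sigma_i=1$ and $x_i=1$, or $\sigma_i=-1$ and $x_i=0$. In both cases $p_i=x_i$ at $\nu_i'$, in the second case by (7). Thus
$$\Delta_i=(p_i'-x_i)\,g_i(\nu_i')-C'.$$
As $g_i(\nu_i')$ has sign $\sigma_i$, both terms are nonpositive. If both vanished, then $x_i'=p_i'=x_i$, contradicting $D_i\neq0$. ∎

**Proof of Proposition 1.** Fix $P=\bigotimes_iP_i$ with $P_i\in\mathcal Q_i$, and put $R_i'=R_i$ if $\sigma_i=0$. For $h\in\{0,1,2\}^I$, let $H^h=\bigotimes_iH_i^h$, where $H_i^h$ is $R_i$, $R_i'$ or $P_i$ according as $h_i$ is $0$, $1$ or $2$. Order the vectors $h$ by the value of $\sum_ih_i3^i$. We prove by induction that $\mathbb E_{H^h}[u']=\mathbb E_{H^h}[u]$ and that the following hold $H^h$-almost surely:

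- (S1) $p'\cdot w=p\cdot w$;
- (S2) all agents are settled;
- (S3) $D_i=0$ for every $i$ with $h_i\ge1$ and $\sigma_i\ne0$.

The case $h=(2,\dots,2)$ is the proposition.

Fix $h$, and assume the claim for all earlier vectors. We show that, for each $i$, Lemma 3 applies with $Q=H_i^h$ on $H^h_{-i}$-almost every $i$-line.

*Case 1: $h_i=0$ or $\sigma_i=0$.* Part (a) applies.

*Case 2: $h_i=2$ and $\sigma_i\ne0$.* Replacing $h_i$ by $1$ gives an earlier vector with the same marginals for the other agents. By (S3) for that vector, $D_i=0$ on almost every line. Part (c) applies.

*Case 3: $h_i=1$ and $\sigma_i\ne0$.* Let $h'$ be $h$ with $h_i$ replaced by $0$. For $k<i$, the vector obtained from $h'$ by setting its $k$th entry to $1$ precedes $h$, because $3^k<3^i$. Apply (S3) to these vectors, and apply (S1) and (S2) to $h'$. Since $D_k$ does not depend on $t_k$, the following hold $H^{h'}$-almost surely:
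$$p'\cdot w=p\cdot w,\qquad\text{all agents are settled},\qquad D_k=0\ \text{ for all }k<i\text{ with }\sigma_k\ne0.\tag{9}$$
We have $R_i(y_i<\nu_i)>0$, because $\int g_i\,dR_i=0$ while $g_i=c_i>0$ wherever $y_i\ge\nu_i$. So almost every $i$-line contains a point $t$ with $y_i<\nu_i$ at which (9) holds.

At such a point, $p$ maximizes the perturbed score over $\mathcal K$ for all small $\varepsilon$. By (6) and (9),
$$0\ge(p'-p)\cdot w^\varepsilon=\sum_{k\in J(t)}\sigma_k(p_k'-p_k)\,\varepsilon^k+O(\varepsilon^{I+1}).\tag{10}$$
Let $k\in J(t)$ with $k<i$ and $\sigma_k\ne0$. If $y_k<\nu_k$, then $p_k'=x_k'=x_k=p_k$ by (9) and (7). Otherwise $\sigma_k=1$ and $p_k'\ge x_k'=x_k=p_k$. So all terms of (10) with $k<i$ are nonnegative.

Dividing by $\varepsilon^i$ and letting $\varepsilon\to0$ yields $\sigma_i(p_i'-p_i)\le0$. Since $y_i<\nu_i$ and agent $i$ is settled, $p_i'-p_i=D_i$. Thus $\sigma_iD_i\le0$ on almost every $i$-line, and part (b) applies.

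Now take expectations in (8) under $H^h$. The left side is nonnegative by hypothesis. Every term on the right is nonpositive, by Lemma 3 and Fubini's theorem. Hence all terms vanish. This gives the equality of the expected payoffs and (S1). The equality statement of Lemma 3, together with Case 2, gives (S2) and (S3). ∎

**Proof of Theorem 1.** We have $W\ge w(B)$ and $x_i\in[0,1]$. Moreover, $g_j\ge0$ for $j\notin B$, because $\nu_j=\underline t_j$. By (1),
$$u(t)\ge\sum_{i\in B}\big(w_i+\min\{0,g_i\}\big)=\sum_{i\in B}\min\{w_i,t_i\}\ge\sum_{i\in B}\min\{\nu_i,t_i\}.\tag{11}$$
The right side is at least $\underline t(B)$, and no mechanism earns more at $\underline t$. So the score mechanism is optimal and $z^\star=\underline t(B)$.

As $\mathcal P$ contains all point masses, a weakly dominating mechanism satisfies $u'\ge u$ everywhere. Corollary 1 gives $u'=u$. ∎

**Proof of Lemma 2.** Put $\mu_i=\underline\mu_i+\varepsilon$ for $i\in B$ and $\mu_j=\underline\mu_j+\varepsilon^2$ for $j\notin B$. For small $\varepsilon>0$, the point $\mu$ is interior to $\prod_i[\underline\mu_i,\overline\mu_i]$.

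No proper superset of $B$ is feasible, because all $\underline\mu_i$ are positive. Every feasible $A\not\supseteq B$ satisfies $\mu(B)-\mu(A)\ge\varepsilon-I\varepsilon^2\ge0$. Hence $B$ maximizes $\mu(A)$, and
$$u'(\mu)\le\mu(B)\le u(\mu).$$
For any $t$ and small $\alpha>0$, the distribution $(1-\alpha)\delta_\mu+\alpha\delta_t$ belongs to $\mathcal P$. Weak domination under this distribution forces $u'(t)\ge u(t)$. ∎

**Proof of Theorem 2.** Inequality (11) applies and gives $u(t)\ge t(B)$. So $\mathbb E_P[u]\ge\underline\mu(B)$ for all $P\in\mathcal P$, and no mechanism earns more under $\delta_{\underline\mu}$. By Lemma 2 and Corollary 1, every weakly dominating mechanism has payoff $u$ everywhere. ∎

**Proof of Theorem 3.** Let $P\in\mathcal P$. By (1) and independence,
$$\mathbb E_P[u]=\mathbb E_P[W]+\sum_i\mathbb E_P[x_i]\,\mathbb E_P[g_i]\ \ge\ \sum_{i\in B}\min\{\mathbb E_P[w_i],\mathbb E_P[t_i]\}+\sum_{j\notin B}\mathbb E_P[x_j]\,\mathbb E_P[g_j].$$
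The first sum on the right is at least $\underline\mu(B)$. We show that each term of the second is nonnegative. Fix $j\notin B$.

In case (i), $B$ is a basis, so $B\cup\{j\}$ contains a circuit $C$ with $j\in C$. Every $i\in C\setminus\{j\}$ can be exchanged for $j$ in $B$, so $\underline\mu_i\ge\underline\mu_j$. Thus either $\nu_i>\nu_j$, or $\nu_i=\nu_j$ with $\sigma_i=1$ and $i<j$. When agent $j$ reports $\nu_j$, he therefore has the strictly lowest perturbed score in $C$. The strictly lightest element of a circuit lies in no maximum-weight independent set. Hence $x_j=0$.

In case (ii), suppose first that $c_j\ge\overline t_j-\underline\mu_j$. Then $\nu_j=\underline\mu_j$ and $g_j=t_j-\underline\mu_j$, so $\mathbb E_P[g_j]\ge0$. Otherwise $\gamma_j$ is linear, and $\nu_j<\underline\mu_j$ is the second expression in (3). The concave function $g_j$ then agrees at both endpoints of $\mathcal T_j$ with the affine function
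$$c_j\,\frac{t_j-\underline\mu_j}{\overline t_j-\underline\mu_j}.$$
It lies above this function on $\mathcal T_j$, so again $\mathbb E_P[g_j]\ge0$.

No mechanism earns more than $\underline\mu(B)$ under $\delta_{\underline\mu}$. So the score mechanism is optimal.

Let $\mathcal Q_i$ be the family of distributions on $\mathcal T_i$ with mean in $[\underline\mu_i,\overline\mu_i]$. Every agent whose floor lies in this interval satisfies (D). Every other agent $j$ satisfies (L). Indeed, let $R_j$ be the distribution on $\{\underline t_j,\overline t_j\}$ with mean $\underline\mu_j$, and let $R_j'=\delta_{\underline\mu_j}$. Proposition 1 shows that the mechanism is undominated. ∎

**Proof of Theorem 4.** Equation (4) says that $\int\min\{c_i,t_i-\nu_i\}\,dR_i=0$. This integral is continuous in $\nu_i$, nonnegative at $\underline t_i$ and nonpositive at $\overline t_i$, so a solution exists. If $\nu_i=\underline t_i$, then $g_i\ge0$, so $\sigma_i\ge0$ as Definition 2 requires.

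Every agent satisfies (L). Hence the mechanism is undominated by Proposition 1. By (1), (8) and Lemma 3(a), every mechanism satisfies $\mathbb E_R[u']\le\mathbb E_R[u]=\mathbb E_R[W]$. It remains to show that $\mathbb E_P[u]\ge\mathbb E_R[W]$ for all $P\in\mathcal P$.

Under the first hypothesis, $\mathbb E_P[g_i]\ge0$ and $\mathbb E_P[W]\ge\mathbb E_R[W]$, because $g_i$ and $W$ are nondecreasing. The claim follows from (1) and independence.

For a single good, only the agent $i$ with the highest perturbed floor can have a nonzero guarantee. On each $i$-line, $u$ equals either $t_i$ or $W$. Both are continuous, nondecreasing and convex in $t_i$. So replacing $P_i$ by $R_i$ weakly lowers the expected payoff, and by (1) and (4) turns it into the expectation of $W$. As $W$ is continuous, nondecreasing and convex in each type, replacing the other marginals lowers it further to $\mathbb E_R[W]$. ∎

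For the rest of the appendix we use the setting of Section 7. Note that $t_i-m=\min\{c_i,t_i-\ell_i\}$. Any mechanism with guarantees $x$ satisfies
$$u\le\sum_ix_it_i+\sum_i(p_i-x_i)y_i\le u_x,\tag{12}$$
and the first inequality is strict unless $q_i=p_i-x_i$ for all $i$. The next lemma is an instance of the spatial induction of [2].

**Lemma 4.** *If a profile satisfies (C1), then $x_1=1$ wherever $\ell_1<\tau$. Hence $x_j=0$ on every $j$-line, $j\ne1$, that meets $\{\ell_1<\tau\}$.*

**Proof.** Fix $t_{-1}$ with $\ell_1<\tau$, and use induction on the number of agents $j\ne1$ with $t_j>\underline t_j$. Put $t_1=\tau$, so that $\zeta(t)=\tau$ and $m(t)<\tau$.

If $j\neq1$ and $t_j>\underline t_j$, the induction hypothesis gives $x_1=1$ at $(\underline t_j,t_{-j})$, and thus $x_j(t_{-j})=0$. So $u_x(t)$ is a weighted average of $\tau$, with weight $x_1$, and of numbers $\underline t_j<\tau$ and $m(t)<\tau$. Condition (C1) forces $x_1=1$. ∎

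**Proof of Theorem 5(a).** Consider a Pareto robustly optimal mechanism with payoff $u$ and guarantees $x$. Every point of $\mathcal T$ has positive probability under some $P\in\mathcal P$. Hence no mechanism has a payoff that is at least $u$ everywhere and larger somewhere.

Suppose that $u(t)<u_x(t)$ at some $t$. At this one point, use instead the allocation described after (5). This preserves (FC) and (IC) and raises the payoff, a contradiction. So equality holds in (12). Thus $x_i=p_i-q_i$ is Borel, and the mechanism implements the profile $x$.

Suppose that $x_i>0$ on a line with $\ell_i\ge\overline t_i$. Setting $x_i=0$ on this line weakly raises $u_x$ everywhere, and strictly at $t_i=\underline t_i$. This contradiction proves (C2).

For the support-only set, (C1) follows from $z^\star=\underline t_1$. For the Markov set, we use a two-point distribution as in [2, Lemma 3]. Fix $t$ and put $s=(\underline\mu-\alpha t)/(1-\alpha)$. For small $\alpha>0$, the point $s$ lies in $\mathcal T$ and $s_1$ is its largest entry, so $u(s)\le s_1$. The distribution $\alpha\delta_t+(1-\alpha)\delta_s$ has mean $\underline\mu$. Optimality gives
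$$\alpha u(t)+(1-\alpha)s_1\ge\underline\mu_1=\alpha t_1+(1-\alpha)s_1,$$
and hence $u(t)\ge t_1$. ∎

**Proof of Theorem 5(b).** Let $x^\star$ be the guarantees of the score mechanism with floors $\nu_1=\tau$ and $\nu_j=\underline t_j$ for $j\ne1$, with signs as in Theorem 1 or 2. Then $x_j^\star=0$ for $j\ne1$. Also, $x_1^\star=1$ where $\ell_1<\tau$ and $x_1^\star=0$ where $\ell_1>\tau$. Its payoff is $u_{x^\star}$, and $u_{x^\star}\ge\zeta$ by (11).

Let $F=\{t\in\mathcal T:\ell_1\le\tau\}$. This is a box with nonempty interior and a union of 1-lines. Outside $F$ we have $m>\tau$. An $i$-line that misses $F$ has $\ell_i>\tau$, as one sees by considering its point with $t_i=\underline t_i$.

Call a value of $t_k$ *special* if it lies in $\{\tau,\tau+c_k,\overline t_k\}$, and call a line special if one of its fixed coordinates is special. Define
$$\hat x=\begin{cases}x^\star&\text{on lines that meet }F,\\ 0&\text{on special lines that miss }F,\\ x&\text{on all other lines.}\end{cases}$$
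At points of $F$ we have $\hat x=x^\star$. At points outside $F$, a line that meets $F$ is not a 1-line and so has $\hat x=0$. Hence $\hat x\le x$ there, and $\hat x$ is a profile.

A non-special line that meets $F$ also meets $\{\ell_1<\tau\}$, so $x=x^\star$ on it by Lemma 4. Therefore $\hat x=x$ at every point without special coordinates.

*Optimality.* We have $u_{\hat x}\ge\zeta$ on $F$ and at all points without special coordinates. Let $t\notin F$ have a special coordinate $t_k$. Then $\hat x_i=0$ at $t$ for all $i\ne k$, so
$$u_{\hat x}(t)=\hat x_kt_k+(1-\hat x_k)\,m(t).$$
If $\hat x_k>0$, then the $k$-line misses $F$, and (C2) gives $\overline t_k>\ell_k>\tau$. In that case every special value of $t_k$ is at least $\tau$. In all cases $u_{\hat x}(t)\ge\tau\ge\zeta(t)$. So the implementations of $\hat x$ are optimal.

Now let a mechanism with payoff $u'$ and guarantees $x'$ weakly dominate them. Then $u'\ge u_{\hat x}$ everywhere, by Lemma 2 in the Markov case. By (12), $u_{x'}\ge u'\ge u_{\hat x}$. It suffices to show that $x'=\hat x$, for then $u'=u_{\hat x}$.

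*Step 1: lines that meet $F$.* Restrict the competitor and the score mechanism to the type space $F$, and apply Corollary 1. For each $i$-line that meets $F$, the infimum of $p_i'$ over its intersection with $F$ equals $x_i^\star$. A 1-line that meets $F$ is contained in $F$, so $x_1'=x_1^\star$ on it. For $j\ne1$ the infimum is zero, so $x_j'=0$. Thus $x'=\hat x$ on these lines.

*Step 2: special lines that miss $F$.* Put $\theta_k=\min\{\tau,\overline t_k\}$, which is a special value in $\mathcal T_k$. We show that $x'=0$ on these lines, by induction on the number of fixed coordinates $k$ with $t_k\ne\theta_k$.

Take such a $j$-line, and let $t$ be its point with $t_j=\theta_j$. All lines through $t$ are special and $t\notin F$, so $u_{\hat x}(t)=m(t)>\tau$. If $t_i\ne\theta_i$, then $x_i'(t_{-i})=0$, either by Step 1 or by the induction hypothesis. Hence
$$m(t)\le u_{x'}(t)=m(t)+\sum_{i:\,t_i=\theta_i}x_i'(t_{-i})\,(\theta_i-m(t)).$$
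Since $\theta_i\le\tau<m(t)$, every guarantee in this sum vanishes. In particular $x_j'(t_{-j})=0$.

*Step 3: the remaining lines.* Take a non-special $j$-line that misses $F$, and let $t_j\in\{\theta_j,\overline t_j\}$. The other lines through $t$ are special, so $x'=\hat x$ on them by Steps 1 and 2. Therefore
$$0\le u_{x'}(t)-u_{\hat x}(t)=(x_j'-\hat x_j)\min\{c_j,\,t_j-\ell_j\}.$$
Taking $t_j=\theta_j<\ell_j$ gives $x_j'\le\hat x_j$. If $\overline t_j>\ell_j$, taking $t_j=\overline t_j$ gives the reverse inequality. Otherwise $\hat x_j=0$ by (C2). In both cases $x_j'=\hat x_j$. ∎
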